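\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Om}{\operatorname{Om}}
\newcommand{\mck}{\mathcal{K}}
\newcommand{\mce}{\mathcal{E}}
\newcommand{\mcg}{\mathcal{G}}
\newcommand{\mch}{\mathcal{H}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\APAA}{\mathrm{APAA}}

\title[A trichotomy for omitting types in continuous logic]{A trichotomy for omitting types \\ in continuous logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

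\begin{abstract}
Farah and Magidor showed that the set of omissible partial types of a continuous theory can be $\bP^1_1$-complete when the theory is complete, and $\bS^1_2$-complete when it is not. This left open whether a complete theory can attain the upper bound $\bS^1_2$. We show that it can, and that this already happens for the $2$-types of a Hilbert space with a generic unitary and for the $3$-types of a probability algebra with an aperiodic automorphism.

For types in countably many variables we determine the complexity for every complete theory in a countable language. The set of omissible types is trivial if the theory is separably categorical, $\bP^1_1$-complete if it is not but has an atomic model, and $\bS^1_2$-complete otherwise. In the last case we also characterize the possible patterns of joint omissibility of a sequence of types.
\end{abstract}

\maketitle

\section{Introduction}

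A partial type over a complete countable first order theory $T$ is a closed subset $K$ of a Stone space $S_n(T)$, and the classical omitting types theorem says that
\begin{equation*}
\text{some model of $T$ omits $K$} \quad \Longleftrightarrow \quad \text{$K$ has empty interior.}
\end{equation*}
Omissibility is thus a $G_\delta$ property of $K$, and countably many omissible types can always be omitted together.

In \emph{continuous logic}, where models are complete metric spaces, there is a similar criterion for complete types \cite{bbhu}. For partial types there are useful sufficient conditions \cite{caicedoiovino}, \cite{eagle}, and such types arise in practice, for instance in describing classes of $\mathrm{C}^*$-algebras \cite{af}. However, a partial type may be realized by the limit of a Cauchy sequence none of whose terms realizes it, and an example of Ben Yaacov \cite{benyaacov} shows that the criterion for complete types does not extend. Farah and Magidor \cite{fm} measured this failure by descriptive set theory. They observed that the set of omissible types is always $\bS^1_2$. They constructed a complete theory for which it is $\bP^1_1$-complete, and an \emph{incomplete} theory for which it is $\bS^1_2$-complete \cite[Theorems 3.5 and 3.8]{fm}. They also constructed complete theories with omissible types that cannot be omitted together.

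These results leave open how hard the problem is for complete theories, which are the setting of the classical criterion. The complete theory of \cite[Theorem 3.5]{fm} has an atomic model, so there a single model decides every instance. After some preliminaries in Section \ref{sec:prelim}, we show in Section \ref{sec:main} that an atomic model is the only thing that can keep the complexity below $\bS^1_2$, once types in countably many variables are admitted. (In continuous logic these are the $1$-types of an imaginary sort.) Precisely, Theorem \ref{thm:trichotomy} says that every complete theory in a countable language falls under one of three cases:
\begin{enumerate}
\item it is separably categorical, and only inconsistent types are omissible;
\item it has an atomic model but is not separably categorical, and the omissible types form a $\bP^1_1$-complete set;
\item it has no atomic model, and the omissible types form a $\bS^1_2$-complete set.
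\end{enumerate}
The failures of joint omissibility found in \cite{fm} turn out to occur, for types in countably many variables, in every theory of the third kind.

In Section \ref{sec:finite} we return to finitely many variables, which is the setting of \cite{fm}. We obtain $\bS^1_2$-completeness for two familiar complete theories, those of a generic unitary operator (Theorem \ref{thm:unitary}) and of an aperiodic measure-preserving transformation (Theorem \ref{thm:apaa}). We also show that for properly infinite $\mathrm{C}^*$-algebras the whole trichotomy holds in six variables.

The idea of using partial types to search for a point of the Baire space comes from \cite{fm}, where trees are built into the structure; we find the Baire space inside the type spaces of the given theory. We also use a perfect set of mutually generic models, a device familiar from the classical theorem on omitting fewer than continuum many complete types \cite[Chapter IV]{shelah}. Its role here is to let a single non-principal type name the model in which it is realized, so that the quantifier ``there is a model'' can imitate a quantifier over the reals.

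\section{Preliminaries}
\label{sec:prelim}

We follow the conventions of \cite{bbhu}. Throughout, $T$ is a complete theory in a countable language. For ease of notation there is one sort, of diameter at most $1$. The material of this section is essentially standard, but we give short proofs because we need it for infinite tuples too.

\subsection{Types and their distances}

Let $1 \leq k \leq \omega$. For $M \models T$ we give $M^k$ the complete metric
\begin{equation*}
d(a,b) = \sup_{i<k} 2^{-i} d(a_i, b_i).
\end{equation*}
We write $S_k$ for the compact metrizable space of complete $k$-types of $T$, and $S_k(M)$ for the set of those \emph{realized} in $M$; no parameters are ever used. For $p, q \in S_k$, the distance $d(p,q)$ is the least distance between realizations of $p$ and $q$ in a model of $T$. This is a metric on $S_k$. Topological terms refer to the compact topology unless $d$ is mentioned. For $X \subseteq S_k$ put
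\begin{equation*}
X^{\epsilon} = \{ p \mid d(p,q) \leq \epsilon \text{ for some } q \in X \},
\end{equation*}
and define $X^{<\epsilon}$ in the same way with a strict inequality.

As in \cite{fm}, a \emph{partial $k$-type} is an element of the space $\mck(S_k)$ of closed subsets of $S_k$, with the Vietoris topology. A model $M$ \emph{omits} $K$ if $K \cap S_k(M) = \emptyset$, and \emph{realizes} $K$ otherwise. Our object of study is
\begin{equation*}
\Om_k(T) = \{ K \in \mck(S_k) \mid \text{some model of $T$ omits $K$} \}.
\end{equation*}

\begin{lemma}
\label{lem:basic}
Let $M \models T$.
\begin{enumerate}
\item Restriction of types to a subset of the variables is continuous and open.\label{basic:open}
\item $S_k(M)$ is dense in $S_k$.\label{basic:dense}
\item If $K$ is closed then so is $K^{\epsilon}$.\label{basic:closed}
\item If $V$ is open then so is $V^{<\epsilon}$. If moreover $a \in M^k$ and $\tp(a) \in V^{<\epsilon}$, there is $b \in M^k$ with $d(a,b) < \epsilon$ and $\tp(b) \in V$.\label{basic:move}
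\end{enumerate}
\end{lemma}

\begin{proof}
The image of the basic open set $\{\varphi(x,y) < r\}$ under restriction to $x$ is $\{\inf_y \varphi(x,y) < r\}$, and a tuple from $M$ satisfying the latter condition has a witness $y$ in $M$. This gives (\ref{basic:open}), and also (\ref{basic:dense}) because $T$ is complete. The function $d(x,y)$ is continuous on the space of types of pairs of $k$-tuples. Now $K^{\epsilon}$ is the projection of the compact set $\{d(x,y) \leq \epsilon, \ \tp(y) \in K\}$, and $V^{<\epsilon}$ is the projection of the open set $\{d(x,y) < \epsilon, \ \tp(y) \in V\}$. This gives (\ref{basic:closed}) and (\ref{basic:move}).
\end{proof}

\begin{definition}
A type $p \in S_k$ is \emph{principal} when $\{p\}^{\epsilon}$ has nonempty interior for every $\epsilon > 0$. We write $P_k$ for the set of principal $k$-types. A model $M$ is \emph{atomic} when $S_n(M) \subseteq P_n$ for every finite $n$.
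\end{definition}

For finite $k$ this agrees with the usual notion. The continuous Ryll-Nardzewski theorem says that $T$ is separably categorical if and only if $P_n = S_n$ for all finite $n$. See \cite[Section 12]{bbhu} for both facts.

\begin{lemma}
\label{lem:principal}
\leavevmode
\begin{enumerate}
\item $P_k$ is a $d$-closed $G_\delta$ subset of $S_k$.\label{pr:gdelta}
\item Every model realizes every principal type.\label{pr:realized}
\item A type is principal if and only if its restrictions to all finite initial segments of the variables are principal.\label{pr:restrict}
\end{enumerate}
In particular, if $M$ is atomic then $S_k(M) = P_k$ for all $k \leq \omega$.
\end{lemma}

\begin{proof}
(\ref{pr:gdelta}): That $P_k$ is $d$-closed follows from the triangle inequality. If $V \subseteq \{p\}^{\epsilon}$ is open and nonempty, then $V^{<2\epsilon}$ is an open neighborhood of $p$ contained in $\{p\}^{3\epsilon}$. So $p$ is principal if and only if it has open neighborhoods of arbitrarily small $d$-diameter, and this is a $G_\delta$ condition.

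(\ref{pr:realized}): Choose open neighborhoods $V_j$ of $p$ of $d$-diameter less than $2^{-j}$. Then $V_j \subseteq (V_{j+1})^{<2^{-j}}$. In any model, Lemma \ref{lem:basic} gives tuples $a^j$ with $\tp(a^j) \in V_j$ and $d(a^j, a^{j+1}) < 2^{-j}$. Their limit realizes $p$.

(\ref{pr:restrict}): Restriction to an initial segment is open and $1$-Lipschitz, so it preserves principality. Conversely, if $p \in S_\omega$ and $2^{-m} \leq \epsilon$, then $\{p\}^{\epsilon}$ contains every type whose restriction to the first $m$ variables lies in $\{p|m\}^{\epsilon}$.
\end{proof}

\subsection{Generic models}

We use a space of enumerated models of the kind considered in \cite{hmt}. Let $\mce \subseteq S_\omega$ consist of the types of sequences $a = (a_i)$ with the following property: for every formula $\varphi(x_0, \dots, x_{m-1}, y)$, every $\delta > 0$ and every $j$, there is $i \geq j$ with
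\begin{equation*}
\varphi(a_0, \dots, a_{m-1}, a_i) < \inf_y \varphi(a_0, \dots, a_{m-1}, y) + \delta.
\end{equation*}
For fixed $\varphi, \delta, j$ this is an open condition. It is dense, because a basic open set restricts only finitely many variables. Countably many of these conditions imply the rest, so $\mce$ is a dense $G_\delta$ in $S_\omega$, and hence a Polish space.

If $e = \tp(a) \in \mce$, then by the Tarski--Vaught test the closure of $\{a_i \mid i < \omega\}$ is a model $M_e$ of $T$. Taking $\varphi = d(x_l, y)$ shows that every tail of $a$ is dense in $M_e$. Every separable model is isomorphic to some $M_e$. We say that a partial type is \emph{generically omitted} when $M_e$ omits it for comeager many $e \in \mce$.

Fix a countable set $\Sigma_k$ of injections $k \to \omega$ such that every injection from a finite initial segment of $k$ into $\omega$ extends to a member of $\Sigma_k$. Since the tails of $a$ are dense, the tuples $a \circ s$ with $s \in \Sigma_k$ are dense in $M_e^k$.

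\begin{lemma}
\label{lem:generic}
Let $K \in \mck(S_k)$. Suppose that for some $\epsilon > 0$ the set $K^{\epsilon}$ has empty interior, as is the case when some model omits $K^{\epsilon}$. Then $K$ is generically omitted. In particular, every non-principal complete type is generically omitted.
\end{lemma}

\begin{proof}
The set $K^{\epsilon}$ is closed and nowhere dense. For $s \in \Sigma_k$ the map $\tp(a) \mapsto \tp(a \circ s)$ from $S_\omega$ to $S_k$ is continuous and open, so the preimage of $K^{\epsilon}$ is nowhere dense. Hence for comeager many $e$ no tuple $a \circ s$ has its type in $K^{\epsilon}$. These tuples are dense, so $M_e$ omits $K$.
\end{proof}

\begin{lemma}
\label{lem:atomic}
If $T$ has an atomic model, then $M_e$ is atomic for comeager many $e$. Otherwise there is a finite $n$ such that every model of $T$ realizes a non-principal $n$-type.
\end{lemma}

\begin{proof}
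Suppose that $P_n$ is dense, hence comeager, for all finite $n$. As in the preceding proof, for comeager many $e$ all the tuples $a \circ s$ with $s \in \bigcup_{n<\omega} \Sigma_n$ have principal types. Since $P_n$ is $d$-closed, these $M_e$ are atomic. If instead some $P_n$ is not dense, then every model realizes a type outside $P_n$ by Lemma \ref{lem:basic}(\ref{basic:dense}), and no model is atomic.
\end{proof}

\subsection{Descriptive set theory}

For a pointclass $\boldsymbol{\Gamma}$, a subset of a Polish space is \emph{$\boldsymbol{\Gamma}$-complete} when it belongs to $\boldsymbol{\Gamma}$ and every $\boldsymbol{\Gamma}$ subset of $2^\omega$ is a preimage of it under a continuous map. Besides the Lusin separation theorem and the Kuratowski--Ulam theorem, we use the following two results.

\begin{enumerate}[label=$\circ$]
\item (Hurewicz; see \cite[21.18 and 27.4]{kechris} or \cite{klw}.) If $S$ is compact metrizable and $P \subseteq S$ is $G_\delta$ but not $F_\sigma$, then $\{K \in \mck(S) \mid K \cap P = \emptyset\}$ is $\bP^1_1$-complete.
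\item (Mycielski; see \cite[19.1]{kechris}.) If $X$ is a nonempty Polish space without isolated points, $\mcg \subseteq X$ is comeager and $E \subseteq X^2$ is meager, then $\mcg$ contains a Cantor set no two distinct points of which are $E$-related.
\end{enumerate}

For finite $k$, the following upper bounds on $\Om_k(T)$ are from \cite{fm}.

\begin{lemma}
\label{lem:upper}
The set $\{(e,p) \in \mce \times S_k \mid p \in S_k(M_e)\}$ is analytic, and $\Om_k(T)$ is $\bS^1_2$. If $T$ has an atomic model, then $\Om_k(T) = \{K \mid K \cap P_k = \emptyset\}$, which is $\bP^1_1$.
\end{lemma}

\begin{proof}
Let $e = \tp(a)$. We have $p \in S_k(M_e)$ if and only if there is a sequence $(s_j)$ in $\Sigma_k$ such that $d(a \circ s_j, a \circ s_{j+1}) \leq 2^{-j}$ for all $j$ and $\tp(a \circ s_j) \to p$. This is a Borel condition on $(e, p, (s_j))$, so the first claim holds. Consequently ``$M_e$ omits $K$'' is a $\bP^1_1$ relation. By the L\"owenheim--Skolem theorem, $\Om_k(T)$ is its projection. The last claim follows from Lemma \ref{lem:principal}.
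\end{proof}

\section{Branching types and the complexity of omission}
\label{sec:main}

A $\bS^1_2$ statement has the form ``there is a real $x$ such that no $z \in \omega^\omega$ satisfies a given closed condition''. Omissibility has the form ``there is a model such that no tuple satisfies a given closed condition''. We first arrange for tuples to play the part of $z$, and then for models to play the part of $x$.

\subsection{Branching types}

We regard the Baire space $\omega^\omega$ as a subspace of the compact space $(\omega+1)^\omega$, where $\omega + 1$ has the order topology.

\begin{definition}
\label{def:branching}
A \emph{branching type in $k$ variables} is a closed set $C \subseteq S_k$ together with a continuous map $\pi: C \to (\omega+1)^\omega$ such that:
\begin{enumerate}[label=(B\arabic*), ref=B\arabic*]
\item for each $z \in \omega^\omega$, every model realizes $\pi^{-1}(z)$;\label{b1}
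\item for each $i < \omega$, the partial type $C_i = \{p \in C \mid \pi(p)(i) = \omega\}$ is generically omitted.\label{b2}
\end{enumerate}
\end{definition}

By the L\"owenheim--Skolem theorem, it is enough to check (\ref{b1}) for separable models.

\begin{proposition}
\label{prop:branching}
If $T$ is not separably categorical, then it has a branching type in $\omega$ variables.
\end{proposition}

\begin{proof}
There is a non-principal $q \in S_m$ for some finite $m$. In particular $q$ is not an isolated point. We may therefore choose pairwise disjoint closed sets $F_j \subseteq S_m \setminus \{q\}$, for $j < \omega$, which have nonempty interior and converge to $\{q\}$. Put $F_\omega = \{q\}$. Then $F = \bigcup_{j \leq \omega} F_j$ is closed, and the map $F \to \omega+1$ sending $F_j$ to $j$ is continuous.

Divide the variables into consecutive blocks of length $m$. Let $C$ consist of the types whose restriction to each block lies in $F$, and let $\pi(p)(i) = j$ when the restriction of $p$ to the $i^{\text{th}}$ block lies in $F_j$. Every model realizes $F_j$ for each finite $j$ by Lemma \ref{lem:basic}(\ref{basic:dense}), which gives (\ref{b1}). A model which omits $q$ omits every $C_i$, so (\ref{b2}) follows from Lemma \ref{lem:generic}.
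\end{proof}

This is already enough for theories with an atomic model.

\begin{proposition}
\label{prop:coanalytic}
If $T$ has an atomic model and a branching type in $k$ variables, then $\Om_k(T)$ is $\bP^1_1$-complete.
\end{proposition}

\begin{proof}
Applying (\ref{b1}) to the atomic model gives $\omega^\omega \subseteq \pi(C \cap P_k)$. Principal types are realized in all models, so (\ref{b2}) gives the reverse inclusion. Since $\omega^\omega$ is not $\sigma$-compact, the $G_\delta$ set $P_k$ is not $F_\sigma$. Now apply Lemma \ref{lem:upper} and Hurewicz's theorem.
\end{proof}

\subsection{Recognizing a model from a single type}

\begin{proposition}
\label{prop:naming}
Suppose that $n$ is finite and that every model of $T$ realizes a non-principal $n$-type. Let $\mcg \subseteq \mce$ be comeager. Then there are points $e_x \in \mcg$, for $x \in 2^\omega$, and a Borel map $\xi: S_n \to 2^\omega$ such that
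\begin{equation*}
\xi(p) = x \quad \text{whenever } p \in S_n(M_{e_x}) \setminus P_n.
\end{equation*}
\end{proposition}

\begin{proof}
Let $E \subseteq \mce^2$ consist of the pairs $(e, e')$ such that some non-principal $n$-type is realized in both $M_e$ and $M_{e'}$. By Lemmas \ref{lem:principal} and \ref{lem:upper}, $E$ is analytic, so it has the Baire property.

We claim that each section $E_e$ is meager. For rational $\epsilon > 0$ put
\begin{equation*}
N_\epsilon = \{ p \in S_n(M_e) \mid \{p\}^{2\epsilon} \text{ has empty interior} \}.
\end{equation*}
These sets cover $S_n(M_e) \setminus P_n$. The set $S_n(M_e)$ is $d$-separable, being a $1$-Lipschitz image of $M_e^n$. Hence $N_\epsilon$ is covered by countably many balls $\{p\}^{\epsilon}$ with $p \in N_\epsilon$. Since $(\{p\}^{\epsilon})^{\epsilon} \subseteq \{p\}^{2\epsilon}$, each of these balls is generically omitted by Lemma \ref{lem:generic}. So for comeager many $e'$ the model $M_{e'}$ realizes no member of $S_n(M_e) \setminus P_n$, which proves the claim.

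By hypothesis $e \in E_e$, so the claim shows that $\mce$ has no isolated points. By the Kuratowski--Ulam theorem $E$ is meager. Mycielski's theorem now gives a continuous injection $x \mapsto e_x$ of $2^\omega$ into $\mcg$ such that $(e_x, e_{x'}) \notin E$ whenever $x \neq x'$.

For $i < \omega$ and $t \in \{0,1\}$ put
\begin{equation*}
A_{i,t} = \{ p \in S_n \setminus P_n \mid p \in S_n(M_{e_x}) \text{ for some $x$ with } x(i) = t \}.
\end{equation*}
The sets $A_{i,0}$ and $A_{i,1}$ are analytic and disjoint. By the Lusin separation theorem there is a Borel set which contains $A_{i,1}$ and misses $A_{i,0}$. Let the $i^{\text{th}}$ coordinate of $\xi$ be its characteristic function.
\end{proof}

It matters that $\xi$ is defined everywhere. An arbitrary model, however far from generic, realizes a non-principal type $p$ and so supplies a real $\xi(p)$. The special model $M_{e_x}$ supplies only the real $x$.

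The next lemma serves only to make our reductions continuous. For $\Gamma \subseteq 2^\omega \times S$ we write $\Gamma_y = \{r \mid (y,r) \in \Gamma\}$.

\begin{lemma}
\label{lem:padding}
Let $S$ be compact metrizable, let $D \subseteq S$, and let $\Gamma \subseteq 2^\omega \times \overline{D}$ be closed. There is a continuous map $y \mapsto K_y$ from $2^\omega$ to $\mck(S)$ such that $\Gamma_y \subseteq K_y \subseteq \Gamma_y \cup D$ for all $y$.
\end{lemma}

\begin{proof}
Fix a compatible metric on $S$. For a binary string $s$ of length $m$, let $\Gamma_s$ be the union of the $\Gamma_y$ over all $y$ extending $s$; this is compact. Choose a finite set $D_s \subseteq D$ within Hausdorff distance $2^{-m}$ of $\Gamma_s$, taking $D_s = \emptyset$ if $\Gamma_s = \emptyset$. Put
\begin{equation*}
K_y = \Gamma_y \cup \bigcup_{m < \omega} D_{y|m}.
\end{equation*}
As $\Gamma$ is closed, the sets $\Gamma_{y|m}$ decrease to $\Gamma_y$. It follows that $K_y$ is closed.

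Suppose that $y|m = y'|m = s$. A point of $K_y$ which lies in $D_{y|i}$ for some $i \leq m$ also lies in $K_{y'}$. Any other point of $K_y$ is within $2^{-m}$ of a point of $\Gamma_s$, hence within $2^{1-m}$ of a point of $D_s \subseteq K_{y'}$. The same holds with $y$ and $y'$ exchanged, so the map is continuous.
\end{proof}

We can now combine the two constructions.

\begin{proposition}
\label{prop:coding}
Suppose that $T$ has a branching type in $k$ variables, that $n$ is finite, and that every model of $T$ realizes a non-principal $n$-type. Let $Q \subseteq 2^\omega \times 2^\omega$ be $\bP^1_1$. Then there is a continuous map $y \mapsto K_y$ from $2^\omega$ to $\mck(S_{n+k})$ such that:
\begin{enumerate}
\item for every $x \in 2^\omega$ there is a separable model which omits $K_y$ for all $y$ with $(x,y) \in Q$;\label{coding:1}
\item for every model $M$ there is $x \in 2^\omega$ such that $M$ realizes $K_y$ for all $y$ with $(x,y) \notin Q$.\label{coding:2}
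\end{enumerate}
Consequently $\Om_{n+k}(T)$ is $\bS^1_2$-complete.
\end{proposition}

\begin{proof}
Let $(C, \pi)$ be the branching type. For $r \in S_{n+k}$, write $r' \in S_n$ for its restriction to the first $n$ variables and $r'' \in S_k$ for its restriction to the remaining ones. Choose a countable dense subset $D$ of $S_{n+k} \setminus P_{n+k}$. Let $\mcg$ be the set of $e$ such that $M_e$ omits every $C_i$ and every member of $D$. It is comeager by (\ref{b2}) and Lemma \ref{lem:generic}. Take $e_x \in \mcg$ and $\xi$ from Proposition \ref{prop:naming}.

The set
\begin{equation*}
B = \{ (y,p) \in 2^\omega \times S_n \mid p \notin P_n \text{ and } (\xi(p), y) \notin Q \}
\end{equation*}
is analytic, so it is the projection of a closed set $F \subseteq 2^\omega \times S_n \times \omega^\omega$. Let $\overline{F}$ be the closure of $F$ in $2^\omega \times S_n \times (\omega+1)^\omega$. A point of $\overline{F}$ whose last coordinate lies in $\omega^\omega$ belongs to $F$. Define a closed subset of $2^\omega \times S_{n+k}$ by
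\begin{equation*}
\Gamma = \{ (y,r) \mid r'' \in C \text{ and } (y, r', \pi(r'')) \in \overline{F} \}.
\end{equation*}
If $(y,r) \in \Gamma$, then $r'$ lies in the closure of $S_n \setminus P_n$. Since restriction is open, every neighborhood of $r$ contains a type whose restriction to the first $n$ variables is non-principal. Such a type is itself non-principal by Lemma \ref{lem:principal}(\ref{pr:restrict}). Thus $r \in \overline{D}$, and Lemma \ref{lem:padding} gives a continuous map $y \mapsto K_y$ with $\Gamma_y \subseteq K_y \subseteq \Gamma_y \cup D$.

(\ref{coding:1}): We show that $M_{e_x}$ works. Suppose that it realizes some $r \in K_y$. It omits every member of $D$, so $r \in \Gamma_y$. It omits every $C_i$, so $\pi(r'') \in \omega^\omega$. Therefore $(y, r', \pi(r'')) \in F$ and $(y, r') \in B$. In particular $r'$ is a non-principal type realized in $M_{e_x}$, so $\xi(r') = x$. By the definition of $B$ we get $(x,y) \notin Q$.

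(\ref{coding:2}): Choose $a \in M^n$ whose type $p$ is non-principal, and put $x = \xi(p)$. If $(x,y) \notin Q$ then $(y,p) \in B$, so $(y,p,z) \in F$ for some $z \in \omega^\omega$. By (\ref{b1}) there is $b \in M^k$ with $\tp(b) \in \pi^{-1}(z)$. Then $\tp(a,b) \in \Gamma_y \subseteq K_y$.

Together, (\ref{coding:1}) and (\ref{coding:2}) say that $K_y$ is omissible if and only if $(x,y) \in Q$ for some $x$. Every $\bS^1_2$ subset of $2^\omega$ is such a projection, and $\Om_{n+k}(T)$ is $\bS^1_2$ by Lemma \ref{lem:upper}.
\end{proof}

\subsection{The trichotomy}

\begin{theorem}
\label{thm:trichotomy}
Let $T$ be a complete continuous theory in a countable language.
\begin{enumerate}
\item If $T$ is separably categorical, then $\Om_\omega(T) = \{\emptyset\}$.
\item If $T$ has an atomic model but is not separably categorical, then $\Om_\omega(T)$ is $\bP^1_1$-complete.
\item If $T$ has no atomic model, then $\Om_\omega(T)$ is $\bS^1_2$-complete.
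\end{enumerate}
\end{theorem}

\begin{proof}
If $T$ is separably categorical then all its models are atomic, and by Lemma \ref{lem:principal} each of them realizes every member of $S_\omega$. In the other two cases $T$ is not separably categorical, so it has a branching type in $\omega$ variables by Proposition \ref{prop:branching}. The second case is then Proposition \ref{prop:coanalytic}. In the third case Lemma \ref{lem:atomic} supplies the $n$ needed for Proposition \ref{prop:coding}, and $n + \omega = \omega$.
\end{proof}

\begin{remark}
\label{rmk:classical}
The theorem applies in particular to classical theories, given the discrete metric. For such a theory and finite $n$, the set $\Om_n(T)$ consists of the nowhere dense closed sets and so is $G_\delta$. Hence $\omega$ cannot be replaced by a finite number without some hypothesis on $T$.
\end{remark}

\subsection{Omitting several types}

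Call $\mch \subseteq \mathcal{P}(\omega)$ \emph{hereditary} when it is closed under taking subsets. Given partial types $K_0, K_1, \dots$, their \emph{pattern} is the family of all $I \subseteq \omega$ such that a single model omits $K_i$ for every $i \in I$.

\begin{theorem}
\label{thm:patterns}
Suppose that $T$ has no atomic model. Then the patterns of sequences of partial $\omega$-types are exactly the nonempty hereditary $\bS^1_2$ subsets of $\mathcal{P}(\omega)$. The same holds for partial $(n+k)$-types whenever $n$ and $k$ are as in Proposition \ref{prop:coding}.
\end{theorem}

\begin{proof}
A pattern is nonempty and hereditary, and it is $\bS^1_2$ by Lemma \ref{lem:upper}. For the converse it is enough to prove the second statement, as in the proof of Theorem \ref{thm:trichotomy}.

Let $\mch$ be nonempty and hereditary, and suppose that it is the projection of a $\bP^1_1$ set $R \subseteq \mathcal{P}(\omega) \times 2^\omega$. Identify $\mathcal{P}(\omega) \times 2^\omega$ with $2^\omega$, and fix distinct points $y_i \in 2^\omega$. Apply Proposition \ref{prop:coding} to
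\begin{equation*}
Q = \{ ((J,w), y_i) \mid (J,w) \in R \text{ and } i \in J \}.
\end{equation*}
If $I \in \mch$, choose $w$ with $(I,w) \in R$. Part (\ref{coding:1}) of that proposition gives a model omitting $K_{y_i}$ for all $i \in I$. Conversely, suppose that $I$ is nonempty and that some model omits $K_{y_i}$ for all $i \in I$. Part (\ref{coding:2}) gives $(J,w) \in R$ with $I \subseteq J$, so $I \in \mch$. Finally $\emptyset \in \mch$. So $\mch$ is the pattern of $(K_{y_i})$.
\end{proof}

Taking $\mch$ to be the family of finite sets, or the family $\{\emptyset, \{0\}, \{1\}\}$, gives the two failures of joint omissibility for which special theories were constructed in \cite{fm}.

\begin{corollary}
The following are equivalent:
\begin{enumerate}
\item $T$ has an atomic model;\label{eq:1}
\item every omissible partial $\omega$-type is generically omitted;\label{eq:2}
\item any two omissible partial $\omega$-types are omitted in a common model.\label{eq:3}
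\end{enumerate}
\end{corollary}

\begin{proof}
Lemmas \ref{lem:atomic} and \ref{lem:upper} show that (\ref{eq:1}) implies (\ref{eq:2}), which clearly implies (\ref{eq:3}). Theorem \ref{thm:patterns} shows that (\ref{eq:3}) implies (\ref{eq:1}).
\end{proof}

\section{Types in finitely many variables}
\label{sec:finite}

Infinite tuples were needed above only to produce a branching type. In a metric structure a single element can often be assembled from infinitely many smaller and smaller pieces, and then finitely many variables suffice. We give three instances.

\subsection{Unitary operators}

Consider complex Hilbert spaces with a unitary operator $U$ whose spectrum is the whole circle, presented as usual by their closed unit balls. These are the models of a complete theory $T_U$, the theory of a Hilbert space with a generic automorphism; see \cite{bb}.

For a vector $v$ in the unit ball, let $\mu_v$ be its spectral measure, which has total mass $\|v\|^2 \leq 1$. Its Fourier coefficients $\langle U^j v, v \rangle$ are given by formulas. Thus $\mu_v$ depends only on $p = \tp(v)$, and the resulting map $p \mapsto \mu_p$ is weak$^*$ continuous.

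\begin{lemma}
\label{lem:unitary}
$T_U$ has a branching type in one variable.
\end{lemma}

\begin{proof}
All arcs below are closed and have positive length. Choose pairwise disjoint arcs $J_i$ and points $\lambda_i \in J_i$, for $i < \omega$. For each $i$ choose pairwise disjoint arcs $I_{i,m} \subseteq J_i \setminus \{\lambda_i\}$, for $m < \omega$, converging to $\{\lambda_i\}$. Put $I_{i,\omega} = \{\lambda_i\}$, and let
\begin{equation*}
Z = \{ (p,z) \in S_1 \times (\omega+1)^\omega \mid \mu_p(I_{i,z(i)}) \geq 2^{-i-1} \text{ for all } i \}.
\end{equation*}
This set is closed. Indeed, if points $(p_j, z_j)$ of $Z$ converge to $(p,z)$, then every closed neighborhood of $I_{i,z(i)}$ contains $I_{i,z_j(i)}$ for large $j$, and so has $\mu_p$-measure at least $2^{-i-1}$.

If $(p,z) \in Z$ then $\mu_p$ is concentrated on $\bigcup_i I_{i,z(i)}$, because its total mass is at most $1$. Hence $p$ determines $z$. Being compact, $Z$ is therefore the graph of a continuous map $\pi$ on a closed set $C \subseteq S_1$.

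(\ref{b1}): Let $z \in \omega^\omega$. Since the spectrum is the whole circle, any model contains unit vectors $v_i$ with $\mu_{v_i}$ concentrated on $I_{i,z(i)}$. These lie in mutually orthogonal spectral subspaces, and $\sum_i 2^{-(i+1)/2} v_i$ realizes $\pi^{-1}(z)$.

(\ref{b2}): If $\tp(v) \in C_i$, then the projection of $v$ onto the $\lambda_i$-eigenspace has norm at least $2^{-(i+1)/2}$. So for small enough $\epsilon$, the measure $\mu_p$ has an atom at $\lambda_i$ for every $p \in C_i^{\epsilon}$. The bilateral shift has no eigenvectors, so it omits $C_i^{\epsilon}$. Now apply Lemma \ref{lem:generic}.
\end{proof}

\begin{theorem}
\label{thm:unitary}
The set $\Om_2(T_U)$ of omissible partial $2$-types of the complete theory $T_U$ is $\bS^1_2$-complete.
\end{theorem}

\begin{proof}
Let $p$ be the type of a unit vector. If $p$ were principal, it would be realized both for the bilateral shift and for a diagonal unitary with a dense set of eigenvalues. Then the probability measure $\mu_p$ would be both atomless and purely atomic. So every model realizes a non-principal $1$-type, and Proposition \ref{prop:coding} applies with $n = k = 1$.
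\end{proof}

\subsection{Measure-preserving transformations}

Let $\APAA$ be the theory of atomless probability algebras with an aperiodic automorphism $\tau$. It is complete and eliminates quantifiers, and its separable models are the measure algebras of aperiodic invertible measure-preserving transformations of a standard atomless probability space \cite[Section 18]{bbhu}. We write $\mu$ for the measure and ignore null sets.

For an event $a$, let $\beta_i(a)$ be the set of points of $a$ whose first return time to $a$ is $i+1$. This is a Boolean combination of finitely many translates of $a$. Fix numbers $c_i > 0$ decreasing so quickly that
\begin{equation*}
(i+2) c_i \leq \frac{1}{2} \quad \text{and} \quad (i+2) \sum_{l > i} (l+2) c_l \leq \frac{c_i}{2} \quad \text{for all } i.
\end{equation*}

\begin{lemma}
\label{lem:marker}
Every separable model of $\APAA$ contains an event $a$ with $\mu(\beta_i(a)) \geq c_i/2$ for all $i$.
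\end{lemma}

\begin{proof}
By Rokhlin's lemma there is an event $D_i$ of measure $c_i$ such that $D_i, \tau D_i, \dots, \tau^{i+1} D_i$ are disjoint. Let $W_i$ be their union. Almost every point lies in only finitely many $W_l$. Put a point into $a$ when it lies in some $W_l$ and, for the largest such $l$, it lies in $D_l \cup \tau^{l+1} D_l$. If $x \in D_i$ and none of $x, \tau x, \dots, \tau^{i+1} x$ lies in $\bigcup_{l>i} W_l$, then $x \in \beta_i(a)$. By the choice of the $c_l$, this excludes at most half of $D_i$.
\end{proof}

For events $f$ and $b$ put
\begin{equation*}
u(f,b) = \sum_{j \geq 1} 2^{-j} \mu \left( \tau^j (f \cap b) \cap (b \setminus f) \right).
\end{equation*}
This is a continuous function of $\tp(f,b)$. Call $f$ a \emph{half} of $b$ when $f \subseteq b$ and $\mu(f) = \mu(b)/2$.

\begin{lemma}
\label{lem:halves}
For each $c > 0$ there is $\gamma(c) > 0$ with the following property. In any separable model of $\APAA$, if $\mu(b) \geq c$ and $0 < t \leq \gamma(c)$, then $b$ has a half $f$ with $u(f,b) = t$.
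\end{lemma}

\begin{proof}
Fix an integer $N \geq 2/c$ and put $\gamma(c) = 2^{-N}/(3N^2)$. Since the algebra is atomless, the halves of $b$ form a path-connected set. It is therefore enough to show that on this set $u(\cdot, b)$ takes a value at least $\gamma(c)$, and also arbitrarily small values.

The measures of $b, \tau b, \dots, \tau^{N-1} b$ add up to at least $2$, so the measures of their pairwise intersections add up to at least $1$. Hence for some $1 \leq j < N$ the event $g = b \cap \tau^{-j} b$ has measure at least $N^{-2}$. Take a maximal event $h \subseteq g$ disjoint from $\tau^j h$. By aperiodicity $g \subseteq \tau^{-j} h \cup h \cup \tau^j h$, so $\mu(h) \geq 1/(3N^2)$. Now $h$ and $\tau^j h$ are disjoint subsets of $b$ of equal measure, so some half $f$ of $b$ contains $h$ and misses $\tau^j h$. Then $u(f,b) \geq 2^{-j} \mu(h) \geq \gamma(c)$.

Next, for any $L$ take a Rokhlin tower of height $L$ covering more than half of $b$. Shrinking its base continuously, we obtain a tower $W$ of height $L$ such that $f = W \cap b$ is a half of $b$. Since $\mu(\tau^j W \setminus W) \leq j/L$, we get $u(f,b) \leq 2/L$.
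\end{proof}

\begin{theorem}
\label{thm:apaa}
The set $\Om_3(\APAA)$ is $\bS^1_2$-complete.
\end{theorem}

\begin{proof}
We construct a branching type in two variables. Put $\gamma_i = \gamma(c_i/2)$. Let $C \subseteq S_2$ be the closed set of types of pairs $(a,f)$ such that for every $i$, writing $b_i = \beta_i(a)$,
\begin{equation*}
\mu(b_i) \geq \frac{c_i}{2}, \qquad \mu(f \cap b_i) = \frac{\mu(b_i)}{2}, \qquad u(f, b_i) \in \{0\} \cup \left\{ \frac{\gamma_i}{m+1} \;\middle|\; m < \omega \right\}.
\end{equation*}
Let the $i^{\text{th}}$ coordinate of $\pi(\tp(a,f))$ be $m$ if $u(f,b_i) = \gamma_i/(m+1)$, and $\omega$ if $u(f,b_i) = 0$. Then $\pi$ is continuous.

For (\ref{b1}), take $a$ from Lemma \ref{lem:marker}. The events $b_i$ are disjoint, so Lemma \ref{lem:halves} lets us choose the sets $f \cap b_i$ independently of one another.

For (\ref{b2}), suppose that $\tp(a,f) \in C_i$. The events $f \cap b_i$ and $b_i \setminus f$ have measure at least $c_i/4$, and no forward translate of the first meets the second. These events depend uniformly continuously on $(a,f)$, and $\tau$ preserves the measure. So there is $\epsilon > 0$ such that, whenever $\tp(a',f') \in C_i^{\epsilon}$, the events $g = f' \cap \beta_i(a')$ and $h = \beta_i(a') \setminus f'$ satisfy
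\begin{equation*}
\mu(g), \mu(h) \geq \frac{c_i}{8} \quad \text{and} \quad \mu(\tau^j g \cap h) \leq \frac{c_i^2}{128} \ \text{ for all } j \geq 1.
\end{equation*}
For an ergodic transformation the averages of $\mu(\tau^j g \cap h)$ converge to $\mu(g)\mu(h)$, so these inequalities cannot all hold. Thus an ergodic model omits $C_i^{\epsilon}$, and Lemma \ref{lem:generic} applies.

Finally, let $a$ be an event of measure $1/2$. In a Bernoulli shift $\mu(a \cap \tau^j a) \to 1/4$, whereas for an irrational rotation $\limsup_j \mu(a \cap \tau^j a) = 1/2$. So no type of an event of measure $1/2$ is realized in both, and every such type is non-principal. Proposition \ref{prop:coding} now applies with $n = 1$ and $k = 2$.
\end{proof}

This can be restated without any logic. Let $\mathcal{M}$ be the compact space of shift-invariant probability measures on $\{0, \dots, 7\}^{\mathbb{Z}}$. Call a closed set $K \subseteq \mathcal{M}$ \emph{unavoidable} when every aperiodic invertible measure-preserving transformation of $[0,1]$ has some member of $K$ as a factor.

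\begin{corollary}
The unavoidable sets form a $\bP^1_2$-complete subset of $\mck(\mathcal{M})$.
\end{corollary}

\begin{proof}
Unavoidability says that for every aperiodic transformation there is a partition into eight labelled pieces whose process has its law in $K$. This is $\bP^1_2$. A triple of events amounts to such a partition, and taking the law of its process defines a continuous map $\sigma: S_3 \to \mathcal{M}$. By quantifier elimination $\sigma$ is injective. Hence $K \in \mck(S_3)$ is omissible if and only if $\sigma(K)$ is not unavoidable, and $K \mapsto \sigma(K)$ is continuous.
\end{proof}

\subsection{Properly infinite \texorpdfstring{$\mathrm{C}^*$}{C*}-algebras}

A unital $\mathrm{C}^*$-algebra is \emph{properly infinite} when it contains isometries $s, t$ with $s^* t = 0$. This passes to elementarily equivalent algebras: if a row $v = (s,t)$ has $v^* v$ close to the $2 \times 2$ identity matrix, then $v (v^* v)^{-1/2}$ satisfies the relations exactly. Variables below range over the unit ball.

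\begin{theorem}
If $T$ is the complete theory of a properly infinite unital $\mathrm{C}^*$-algebra, then Theorem \ref{thm:trichotomy} holds with $\Om_6(T)$ in place of $\Om_\omega(T)$.
\end{theorem}

\begin{proof}
Given $s,t$ as above, the elements $s_i = t^i s$ are isometries with orthogonal ranges. Consider the closed set of types of tuples $(x,s,t,b_0,b_1,\dots)$ satisfying
\begin{equation*}
s^* s = t^* t = 1, \qquad s^* t = 0, \qquad s_i^* x s_i = 2^{-i} b_i \ \text{ for all } i.
\end{equation*}
On this set the type of $(x,s,t)$ determines the type of $(b_i)$. By compactness we get a closed set $Z \subseteq S_3$ and a continuous map $\rho: Z \to S_\omega$ sending the former type to the latter. Every sequence $(b_i)$ in the unit ball of a model $M$ arises in this way within $M$, from $x = \sum_i 2^{-i} s_i b_i s_i^*$. Therefore
\begin{equation*}
\rho(Z \cap S_3(M)) = S_\omega(M) \quad \text{for every } M \models T.
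\end{equation*}

The separably categorical case is immediate. Otherwise let $(C, \pi)$ be a branching type in $\omega$ variables. By the last display, $(\rho^{-1}(C), \pi \circ \rho)$ is a branching type in three variables, and adding unconstrained variables gives one in six. If $T$ has an atomic model, we conclude by Proposition \ref{prop:coanalytic}. If not, every model realizes a non-principal $p \in S_\omega$, and hence some $q \in \rho^{-1}(p)$. A model which omits $p$ also omits $q$, so $q$ is non-principal. We conclude by Proposition \ref{prop:coding} with $n = k = 3$.
\end{proof}

\end{document}
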